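\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathscr L}
\newcommand{\cP}{\mathscr P}
\newcommand{\cB}{\mathscr B}
\newcommand{\cE}{\mathscr E}
\newcommand{\Ls}{\mathscr L^*(s)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title[Fr\'echet subalgebras of $\Ls$]{A Gelfand--Naimark theorem for Fr\'echet subalgebras of $\Ls$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ls$ be the maximal $\mathcal O^*$-algebra on the space $s$ of rapidly decreasing sequences. We characterize its closed and its complemented Fr\'echet ${}^*$-subalgebras, without assuming commutativity, a unit or a basis. In particular, a Fr\'echet ${}^*$-algebra is isomorphic to a closed ${}^*$-subalgebra of $\Ls$ consisting of bounded operators if and only if it is nuclear and has a dominating $C^*$-norm. Cia\'s's description of commutative subalgebras isomorphic to power series spaces extends to all algebras with the property $(\Omega)$ and, for closed subalgebras, to all locally $m$-convex ones. It does not extend to all nuclear algebras: we construct a commutative nuclear DN-algebra with a basis which is not isomorphic to a closed ${}^*$-subalgebra of $\Ls$.
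\end{abstract}

\maketitle

\section{Introduction}

Let $s\subset\ell_2$ be the space of rapidly decreasing sequences, and let $\Ls$ be the ${}^*$-algebra of all linear maps $x\colon s\to s$ for which there is $x^*\colon s\to s$ with $\langle x\xi,\eta\rangle=\langle\xi,x^*\eta\rangle$ for $\xi,\eta\in s$. This is the maximal $\mathcal O^*$-algebra with domain $s$ \cite{Sch}, and also the multiplier algebra of the algebra of smooth operators \cite{CP}. By theorems of Vogt and Wagner, the closed subspaces of $s$ are the nuclear Fr\'echet spaces with the property (DN), and the complemented ones are those which also have the property $(\Omega)$ \cite[Ch.~31]{MV}. We study the corresponding questions for ${}^*$-subalgebras of $\Ls$.

The closest earlier work is that of Cia\'s \cite{C}. He calls a Fr\'echet ${}^*$-algebra a DN-algebra if it has a dominating Hilbert norm with $(xy,z)=(y,x^*z)$, and a $\beta$DN-algebra if left multiplications are also bounded in this norm. His main theorems \cite[Th.~3.5, 3.6]{C} concern unital commutative algebras $E$ isomorphic as Fr\'echet spaces to nuclear power series spaces of infinite type. Such an $E$ is a closed, or equivalently a complemented, ${}^*$-subalgebra of $\Ls$ exactly when it is a DN-algebra, and it can be realized by bounded operators exactly when it is a $\beta$DN-algebra. As noted in \cite[Rem.~3.17]{C}, his proof of sufficiency does not use commutativity, and his proof of necessity does not use the power series structure. The closed commutative ${}^*$-subalgebras of the algebra of smooth operators, which are K\"othe algebras, are described in \cite{C2}.

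These results suggest an analogue of the Gelfand--Naimark theorem: the closed unital Fr\'echet ${}^*$-subalgebras of $\Ls$ should be exactly the unital nuclear DN-algebras. We show that this statement is false, even for commutative algebras (Theorem \ref{counter}), and that it is true for locally $m$-convex algebras (Corollary \ref{mconvex}) and for algebras with $(\Omega)$ (Theorem \ref{compl}). Its version for bounded operators is true without any restriction (Theorem \ref{bounded}): \emph{the closed Fr\'echet ${}^*$-subalgebras of $\Ls$ consisting of bounded operators are exactly the nuclear Fr\'echet ${}^*$-algebras with a dominating $C^*$-norm}. This follows from Theorem \ref{closed}, which describes all closed Fr\'echet ${}^*$-subalgebras. In that generality the criterion is stated in terms of representations on arbitrary Hilbert scales.

In \cite{C} the algebra acts on itself, which gives an action on a complemented subspace of $s$. Our description of complemented subalgebras is a short addition to this idea. Without $(\Omega)$ there is no such action, and most of our work consists in building a suitable module.

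In the last section we remove the basis assumption from the result of \cite{C} on Whitney jets, give a closed subalgebra which has no complemented copy, and construct the counterexample.

\section{Preliminaries}

Fr\'echet ${}^*$-algebras have continuous multiplication and involution. They need not be unital or locally $m$-convex. Isomorphisms are topological and preserve the involution. We write $E_1=E\oplus\C\mathbf 1$ for the unitization, and put $E^+=E$ if $E$ is unital and $E^+=E_1$ otherwise.

A continuous norm $\|\cdot\|$ on a Fr\'echet space is \emph{dominating} if for every continuous seminorm $p$ there is a continuous seminorm $q$ with $p\le\|\cdot\|^{1-\theta}q^{\theta}$. By iteration, this condition does not depend on $\theta\in(0,1)$. Hence, if $r$ is dominating and $\|\cdot\|,q$ are continuous seminorms with $r^2\le\|\cdot\|\,q$, then $\|\cdot\|$ is a dominating norm. The property (DN) means that a dominating norm exists. The property $(\Omega)$ means that for every $p$ there is $q$ such that for every $r$ there are $C>0$ and $\theta\in(0,1)$ with $\|\cdot\|_q^*\le C(\|\cdot\|_p^*)^{1-\theta}(\|\cdot\|_r^*)^\theta$, where $\|\cdot\|^*_k$ are the duals of a fundamental sequence of seminorms.

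A nuclear Fr\'echet space $E$ has a fundamental sequence of Hilbert seminorms with Hilbert--Schmidt linking maps. Composing these maps, we find for every continuous seminorm $p$ and every $M\in\N$ a continuous seminorm $q$ and subspaces $G_k\subset E$ with
\begin{equation}\label{width}
\dim G_k\le k,\qquad \dist_p(x,G_k)\le k^{-M}q(x)\qquad(x\in E,\ k\in\N).
\end{equation}

A \emph{Hilbert scale} is a pair $(H,A)$, where $A\ge1$ is a self-adjoint operator in a Hilbert space $H$. We put $|v|_N=\|A^Nv\|_H$, $H_N=\operatorname{dom}A^N$ and $D=\bigcap_NH_N$. The spectral projection $\Pi_\tau$ of $A$ for $[1,\tau]$ is a contraction in each $H_N$, and
\[|\Pi_\tau v|_N\le\tau^N|v|_0,\qquad |v-\Pi_\tau v|_N\le\tau^{-L}|v|_{N+L}.\]
For $H=\ell_2$ and $A=\operatorname{diag}(1,2,\dots)$ we get $D=s$, and we write $s_N$ for $H_N$. The topology of $\Ls$ is given by the seminorms
\[p_{N,B}(x)=\sup_{\xi\in B}\max\{|x\xi|_N,|x^*\xi|_N\},\qquad B\subset s\text{ bounded}.\]

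\begin{definition}
A \emph{representation} of a Fr\'echet ${}^*$-algebra $E$ on $(H,A)$ is a homomorphism $\pi\colon E\to\cL(D)$ such that $(x,v)\mapsto xv:=\pi(x)v$ is continuous on $E\times D$ and $\langle xu,v\rangle=\langle u,x^*v\rangle$ for $u,v\in D$. For large $m$,
\[r_m(x)=\sup\{|xv|_0:v\in D,\ |v|_m\le1\}\]
is a continuous seminorm, and $\pi(x)$ extends to an operator $H_m\to H$. We call $\pi$ \emph{dominating} if $r_m$ is a dominating norm for all large $m$.
\end{definition}

For $A=1$, a dominating representation is a ${}^*$-homomorphism into $\cL(H)$ whose operator norm is dominating. A dominating representation of $E$ gives the unital dominating representation $x+\lambda\mapsto(\pi(x)+\lambda)\oplus\lambda$ of $E_1$ on $(H\oplus\C,A\oplus1)$, since the new $r_m$ is equivalent to $r_m(x)+|\lambda|$.

For a Fr\'echet space $X$, let $s(X)$ be the space of sequences $(y_j)$ in $X$ with $\sum_jj^{2N}p(y_j)^2<\infty$ for all $N$ and all continuous seminorms $p$. Suppose that $X\neq0$ is the space $D$ of a scale with an orthonormal eigenbasis, and that at most $\lambda^6$ of the eigenvalues $\lambda_k$ lie in $[1,\lambda]$ for each $\lambda$. The increasing rearrangement $(\mu_i)$ of the numbers $j\lambda_k$ then satisfies $i^{1/7}\le\mu_i\le Ci$. Hence
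\begin{equation}\label{count}
s(X)\cong s\quad\text{by a unitary map}.
\end{equation}
In particular $s(s)\cong s$. We also use the following known results.

\begin{theorem}\label{known}
\begin{enumerate}[\upshape(i)]
\item \cite[Ch.~31]{MV} Quotients of $s$ are nuclear and have $(\Omega)$. Nuclear Fr\'echet spaces with {\upshape(DN)} and $(\Omega)$ are isomorphic to complemented subspaces of $s$.
\item {\upshape(\cite[Cor.~7.7]{V}, see \cite[Th.~2.3]{C})} If $X\cong s$ and $\|\cdot\|$ is a dominating Hilbert norm on $X$, there is an isomorphism $u\colon X\to s$ with $|ux|_0=\|x\|$.
\item \cite[Cor.~3.9]{C} Fr\'echet subspaces of $\Ls$ are nuclear, and the complemented ones have $(\Omega)$.
\end{enumerate}
\end{theorem}

\section{Fr\'echet subalgebras of $\Ls$}

\begin{definition}[\cite{C}]
A Fr\'echet ${}^*$-algebra $E$ is a DN-\emph{algebra} if it has a dominating Hilbert norm satisfying
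\begin{enumerate}
\item[$(\alpha)$] $(xy,z)=(y,x^*z)$ for all $x,y,z\in E$.
\end{enumerate}
It is a $\beta$DN-\emph{algebra} if this norm can be chosen so that also
\begin{enumerate}
\item[$(\beta)$] $\sup\{\|xy\|:\|y\|\le1\}<\infty$ for all $x\in E$.
\end{enumerate}
\end{definition}

In the following three theorems $E$ is an arbitrary Fr\'echet ${}^*$-algebra.

\begin{theorem}\label{closed}
The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $E$ is isomorphic to a closed ${}^*$-subalgebra of $\Ls$.
\item $E$ is nuclear and has a dominating representation on some Hilbert scale.
\end{enumerate}
If these conditions hold, then $E^+$ is a {\upshape DN}-algebra.
\end{theorem}

\begin{theorem}\label{bounded}
The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $E$ is isomorphic to a closed ${}^*$-subalgebra of $\Ls$ contained in $\cL(\ell_2)$.
\item $E$ is nuclear and has a dominating $C^*$-norm.
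\item $E$ is nuclear and $E^+$ is a $\beta${\upshape DN}-algebra.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{compl}
The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $E$ is isomorphic to a complemented ${}^*$-subalgebra of $\Ls$.
\item $E$ has $(\Omega)$ and is isomorphic to a closed ${}^*$-subalgebra of $\Ls$.
\item $E$ is nuclear, has $(\Omega)$, and $E^+$ is a {\upshape DN}-algebra.
\end{enumerate}
The same holds with subalgebras contained in $\cL(\ell_2)$ in {\upshape(i)} and {\upshape(ii)}, and $\beta${\upshape DN} in {\upshape(iii)}.
\end{theorem}

The proofs rest on four lemmas. The first is a one-sided version of \cite[Lemma~3.8]{C}, and it is what removes commutativity.

\begin{lemma}\label{nec}
The identity representation of a Fr\'echet ${}^*$-subalgebra $F$ of $\Ls$ is dominating.
\end{lemma}
\begin{proof}
The map $F\times s\to s$ is separately continuous, hence continuous. Let $m$ be so large that $r_m$ is continuous. For $x\in F$ and $\xi\in s$,
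\begin{align*}
|x\xi|_N^2&\le|x\xi|_0\,|x\xi|_{2N}\le r_m(x)\,|\xi|_m\,|x\xi|_{2N},\\
|x^*\xi|_N^2&=\langle\xi,xA^{2N}x^*\xi\rangle\le r_m(x)\,|\xi|_0\,|x^*\xi|_{2N+m}.
\end{align*}
Thus $p_{N,B}^2\le C_B\,r_m\,p_{2N+m,B}$.
\end{proof}

The next proof adapts the construction of Bernstein--Markov measures from Fekete points, cf.\ \cite{BL} and its use in \cite[Th.~4.1(iv)]{C}.

\begin{lemma}\label{vector}
Let $E$ be nuclear with a dominating representation $\pi$. After replacing $\pi$ by a countable multiple, there are $m$ and $\eta\in H_{m+1}$ with $|\eta|_{m+1}\le1$ such that $r_m$ is continuous and $\|x\|:=|x\eta|_0$ is a dominating Hilbert norm satisfying $(\alpha)$. If all $\pi(x)$ are bounded, it satisfies $(\beta)$.
\end{lemma}
\begin{proof}
Take $m$ with $r_m$ continuous and $r:=r_{m+1}$ dominating. Apply \eqref{width} with $p=r$ and $M=6$, and assume $q\ge r$. The functionals $g\mapsto\langle g\xi,\xi'\rangle$, where $\xi\in D$, $|\xi|_{m+1}\le1$ and $|\xi'|_0\le1$, are norming for $(G_k,r)$. Among them choose a basis of $G_k'$ whose determinant has at least half the supremal modulus. By Cramer's rule, each of the functionals has coordinates of modulus at most $2$ in this basis. So there are at most $k$ vectors $\xi_{k,i}$ with $|\xi_{k,i}|_{m+1}\le1$ and $r(g)\le2\sum_i|g\xi_{k,i}|_0$ for $g\in G_k$.

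Let $\eta=\frac12(k^{-2}\xi_{k,i})_{k,i}$. Then $|\eta|_{m+1}\le1$, $\|\cdot\|\le r$, and $r\le4k^3\|\cdot\|$ on $G_k$. Approximating $x$ by $g\in G_k$ gives
\[r(x)\le r(x-g)+4k^3\big(\|x\|+r(x-g)\big)\le4k^3\|x\|+5k^{-3}q(x).\]
Optimizing over $k$ yields $r^2\le C\|\cdot\|\,q$, so $\|\cdot\|$ is dominating. Conditions $(\alpha)$ and $(\beta)$ follow on replacing $\eta$ by $\Pi_\tau\eta\in D$ and letting $\tau\to\infty$.
\end{proof}

The vector $\eta$ need not lie in $D$, and the map $x\mapsto x\eta$ controls only one norm of $E$. The main lemma repairs both defects. We take finite stacks of copies of $H$, give the copies different weights, and conjugate by a triangular operator whose entries almost commute with $E$.

\begin{lemma}\label{main}
Let $E$ be unital and nuclear, with a unital dominating representation $\pi$. There are a Hilbert scale $(\mathbf H,\mathbf A)$ with domain $\mathbf D=\bigcap_N\mathbf H_N$, an equivalent scalar product $(\cdot,\cdot)$ on $\mathbf H$, a homomorphism $\rho\colon E\to\cL(\mathbf D)$ and a vector $\zeta\in\mathbf D$ such that:
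\begin{enumerate}[\upshape(a)]
\item $(x,v)\mapsto\rho(x)v$ is continuous, and $(\rho(x)u,v)=(u,\rho(x^*)v)$;
\item $x\mapsto\rho(x)\zeta$ is a topological embedding of $E$ into $\mathbf D$;
\item $\rho(x)$ is bounded on $\mathbf H$ whenever $\pi(x)$ is bounded on $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $m$, $\eta$ and $\|\cdot\|$ from Lemma \ref{vector}.

\smallskip\emph{Step 1: parameters.} Choose a strictly increasing $n\colon\N_0\to\N$ such that each seminorm $x\mapsto\sup\{|xv|_L:|v|_{n(L)}\le1\}$ is continuous. Put $M_1=1$ and, for $l\ge1$ and $i\ge0$,
\begin{gather*}
c_l=M_l+n(n(l)+1)+2,\qquad d_l=lc_l+n(l)+2,\qquad M_{l+1}=d_l+n(l)+l,\\
a_i=n(n(i))+i+2,\qquad b_i=2^{-i}/a_i,\qquad \theta_l=b_l/(4M_l+6).
\end{gather*}
Choose a fundamental sequence of Hilbert norms $\|\cdot\|\le\|\cdot\|_1\le\|\cdot\|_2\le\cdots$ on $E$ such that $r_m\le\|\cdot\|_1$, the unit ball of $\|\cdot\|_1$ is precompact for $\|\cdot\|$, and for $l\ge1$
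\begin{align}
\|xy\|_l&\le\|x\|_{l+1}\|y\|_{l+1},\label{N1}\\
|xv|_L&\le\|x\|_l\,|v|_{n(L)}\qquad(L\le n(l)+1),\label{N2}\\
\|x\|_l&\le\|x\|^{1-\theta_l}\|x\|_{l+1}^{\theta_l}\le\|x\|^{1/2}\|x\|_{l+1}^{1/2}.\label{N3}
\end{align}
This can be done inductively, since each requirement only asks the next norm to be large enough.

Let $W$ run through the powers of $2$ with $W^{b_1}\ge64$. Put $w_i=W^{b_i}$, and let $t=t(W)$ be the largest index with $w_t\ge64$. Then $t(W)$ increases to infinity, $t\le\log_2W$, $w_{i+1}^2\le w_i\le W$, and $\sum_{i=0}^tw_i^{-1}\le1$. The vectors $\eta_i=\Pi_{w_i}\eta$, $0\le i\le t$, satisfy
\begin{equation}\label{eta}
|\eta_i|_L\le w_i^L,\qquad\big|\,|x\eta_i|_0-\|x\|\,\big|\le w_i^{-1}\|x\|_1.
\end{equation}
In Steps 2--4 the number $W$ is fixed. Distances and orthogonality in $E$ refer to $\|\cdot\|$.

\smallskip\emph{Step 2: a flag in $E$.} There are finite-dimensional subspaces $0=F_{t+1}\subset F_t\subset\dots\subset F_1\subset E$ such that, for $1\le l\le t$,
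\begin{equation}\label{flag}
\|y\|_l\le w_l^{1/2}\|y\|\quad(y\in F_l),\qquad\dist(x,F_l)\le W^{-2M_l-1}\|x\|_{l+1}\quad(x\in E).
\end{equation}
Suppose that $F_{l+1}$ is given, and let $\sigma=W^{2M_l+1}$. The quotient map from $(E,\|\cdot\|_{l+1})$ to $(E,\|\cdot\|)/F_{l+1}$ extends to a compact operator between Hilbert spaces. Take its singular vectors with singular values greater than $1/(2\sigma)$, and perturb them slightly into $E$. Their span $G$ satisfies
\[\|g\|_{l+1}\le4\sigma\dist(g,F_{l+1})\quad(g\in G),\qquad\dist(x,F_{l+1}+G)\le\sigma^{-1}\|x\|_{l+1}.\]
Put $F_l=F_{l+1}+G$. If $y=f+g$ with $f\in F_{l+1}$ and $g\in G$, then $\|g\|_{l+1}\le4\sigma\|y\|$. Hence $\|f\|\le5\sigma\|y\|$ and $\|f\|_{l+1}\le5\sigma W\|y\|$. So $\|y\|_{l+1}\le W^{2M_l+3}\|y\|$, and \eqref{N3} gives \eqref{flag}.

\smallskip\emph{Step 3: almost intertwining operators.} Write $y\in F_1$ as $\sum_ly^{(l)}$ with $y^{(l)}\in F_l\ominus F_{l+1}$, and define
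\[\Lambda_iy=\sum_{l=1}^t\Pi_{W^{c_l}}(y^{(l)}\eta_i)\in D\qquad(0\le i\le t).\]
By \eqref{N2}, \eqref{eta} and \eqref{flag}, we have $|y^{(l)}\eta_i|_L\le W^{n(L)+1}\|y\|$ for $L\le n(l)+1$. Use this with $L=N$ for $l\ge N$ and with $L=0$ for $l<N$. Since there are at most $W$ terms,
\begin{equation}\label{L1}
|\Lambda_iy|_N\le W^{d_N}\|y\|\qquad(y\in F_1,\ N\ge1).
\end{equation}
Taking $L=n(l)+1$ shows that the $l$-th cut-off makes an error of at most $W^{-M_l-1}\|y\|$ in the norm $|\cdot|_{n(l)}$. Therefore
\begin{equation}\label{L2}
|\Lambda_iy-y\eta_i|_{n(l)}\le W^{-M_l}\|y\|\qquad(y\in F_l).
\end{equation}
In particular, $|\Lambda_ly|_0\ge(1-w_l^{-1/2}-W^{-1})\|y\|\ge\frac12\|y\|$ for $y\in F_l$. Let $R_l\colon H\to F_l$ be the orthogonal projection onto $\Lambda_lF_l$ followed by the inverse of $\Lambda_l|_{F_l}$, so that $\|R_lv\|\le2|v|_0$. For $1\le l\le t$ put
\[J_l=\Lambda_{l-1}R_l,\qquad T_l=w_{l-1}^{-a_{l-1}}J_l.\]
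Then
\begin{equation}\label{J}
J_l\Lambda_ly=\Lambda_{l-1}y\quad(y\in F_l),\qquad|J_lv|_N\le2W^{d_N}|v|_0\quad(v\in H,\ N\ge1).
\end{equation}
Applying \eqref{N2} and \eqref{L2} to $R_{i+1}v$, we get $|J_{i+1}v|_{n(i)}\le4w_{i+1}^{1/2}w_i^{n(n(i))}|v|_0$. Hence
\begin{equation}\label{T}
|T_{i+1}v|_{n(i)}\le w_i^{-i-1}|v|_0\qquad(0\le i<t).
\end{equation}

For $z\in E$ and $i<t$ let $\Delta_i(z)=z\eta_i-J_{i+1}(z\eta_{i+1})$. We claim that
\begin{equation}\label{key}
|\Delta_i(z)|_N\le6W^{-N}\|z\|_{N+2}\qquad(i\le N,\ 1\le N<t).
\end{equation}
Let $\|z\|_{N+2}\le1$, and let $f$ be the orthogonal projection of $z$ onto $F_{N+1}$. By \eqref{flag}, $\|z-f\|\le W^{-2M_{N+1}-1}$ and $\|z-f\|_{N+1}\le W$. So $\|z-f\|_N\le W^{-M_{N+1}}$ by \eqref{N3}. With \eqref{N2} and \eqref{L2}, this gives $|z\eta_l-\Lambda_lf|_N\le2W^{n(N)-M_{N+1}}$ for all $l$. Since $f\in F_{i+1}$,
\[\Delta_i(z)=(z\eta_i-\Lambda_if)-J_{i+1}(z\eta_{i+1}-\Lambda_{i+1}f).\]
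Now \eqref{key} follows from \eqref{J} and the definition of $M_{N+1}$.

\smallskip\emph{Step 4: the twisted action.} Number the coordinates of $H^{t+1}$ by $0,\dots,t$. Let $T$ be the operator matrix with entry $T_l$ in position $(l-1,l)$ and zeros elsewhere. By \eqref{T}, $\|T\|\le1/64$. Let $x$ act diagonally on $D^{t+1}$, and put
\[\rho_W(x)=(1-T)x(1-T)^{-1}=x+[x,T](1-T)^{-1}.\]
This matrix is upper triangular, with $\rho_{ii}(x)=x$ and $\rho_{ij}(x)=[x,T_{i+1}]T_{i+2}\cdots T_j$ for $i<j$. We claim that for every $N\ge1$ there are $C$ and $N'$, independent of $W,i,j$, with
\begin{equation}\label{entry}
w_i^N|\rho_{ij}(x)v|_N\le C\|x\|_{N+3}\,w_j^{N'}|v|_{N'}.
\end{equation}
For $i=j$ this is \eqref{N2}. For $i<j$ write $u=T_{i+2}\cdots T_jv$ and distinguish three cases.

If $i\ge N$, then \eqref{T} gives $|u|_{n(N)}\le|v|_{n(N)}$. It also shows that $|xT_{i+1}u|_N$ and $|T_{i+1}xu|_N$ are both at most $w_i^{-N}\|x\|_N|u|_{n(N)}$.

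If $j\le N+2$, then by \eqref{N2} and \eqref{J} the left side of \eqref{entry} is at most $\|x\|_N|v|_{n(N)}$ times a power of $W$ depending only on $N$. This suffices, because $W\le w_j^{1/b_{N+2}}$.

Finally, let $i<N$ and $j\ge N+3$, and put $y=R_jv\in F_j$. By \eqref{J}, $u$ is $\Lambda_{i+1}y$ multiplied by a number in $(0,1]$. So $\rho_{ij}(x)v$ is such a multiple of
\[x\Lambda_iy-J_{i+1}x\Lambda_{i+1}y=\Delta_i(xy)+x(\Lambda_iy-y\eta_i)-J_{i+1}x(\Lambda_{i+1}y-y\eta_{i+1}).\]
By \eqref{N1} and \eqref{flag}, $\|xy\|_{N+2}\le2w_j\|x\|_{N+3}|v|_0$. Hence \eqref{key} bounds the norm $|\cdot|_N$ of the first term by $12W^{-N}w_j\|x\|_{N+3}|v|_0$. By \eqref{L2} with $l=N+1$ and \eqref{J}, the other two terms contribute at most $6W^{d_N-M_{N+1}}\|x\|_N|v|_0\le6W^{-N}\|x\|_N|v|_0$. As $w_i\le W$, this proves \eqref{entry}.

\smallskip\emph{Step 5: the scale and the vector.} Put
\[\mathbf H=\bigoplus_W\bigoplus_{i=0}^{t(W)}H,\qquad\mathbf A=\bigoplus_W\bigoplus_{i=0}^{t(W)}w_iA,\qquad\rho=\bigoplus_W\rho_W,\qquad S=\bigoplus_W(1-T)^{-1}.\]
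Since $\sum_iw_i^{-1}\le1$, \eqref{entry} gives $|\rho(x)v|_{N-1}\le C\|x\|_{N+3}|v|_{N'+1}$ on $\mathbf D$. The operator $S$ and its inverse have norm at most $2$. So (a) and (c) hold with $(u,v)=\langle Su,Sv\rangle$.

Let $\eps_i=\prod_{l=i}^{t-1}w_l^{-a_l}$. Then $W^{-2}\le\eps_i\le1$, because $\sum_la_lb_l=2$. Define the $W$-th block of $\zeta$ to be $W^{-1}(1-T)(\eps_i\eta_i)_{i=0}^t$. The $W$-th block of $\rho(x)\zeta$ is then
\begin{equation}\label{orbit}
W^{-1}(1-T)(\eps_ix\eta_i)_{i=0}^t=W^{-1}\big(\eps_0\Delta_0(x),\dots,\eps_{t-1}\Delta_{t-1}(x),\,x\eta_t\big).
\end{equation}
To see that $\zeta\in\mathbf D$, take $x=\mathbf 1$, fix $N\ge1$, and let $W$ be so large that $t>N$ and $4Nb_t\le1$. For $i<N$, \eqref{key} gives $w_i^N\eps_i|\Delta_i(\mathbf 1)|_N\le6\|\mathbf 1\|_{N+2}$. For $N\le i<t$, the same expression is at most $w_i^{2N-a_i}+1\le2$ by \eqref{eta} and \eqref{T}. Also $w_t^N|\eta_t|_N\le W^{1/2}$. The $N$-th norm of the $W$-th block is therefore $O(W^{-1/2}\log W)$, which is summable over the powers of $2$.

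\smallskip\emph{Step 6: proof of }(b). Fix $i\ge2$ and $N\ge4/b_i$, and put $p(x)=|\rho(x)\zeta|_N$. It suffices to bound $\|\cdot\|_i$ by a multiple of $p$. For $W$ with $t(W)>i$ let $y_W=R_{i+1}(x\eta_{i+1})$. Then $\|y_W\|\le4\|x\|_1$, and so
\[\|y_W\|_{i+1}\le4w_i^{1/4}\|x\|_1.\]
By \eqref{orbit}, $|x\eta_i-\Lambda_iy_W|_0=|\Delta_i(x)|_0\le W^3w_i^{-N}p(x)\le W^{-1}p(x)$. Together with \eqref{eta} and \eqref{L2} this yields
\[\|x-y_W\|\le|(x-y_W)\eta_i|_0+w_i^{-1}\|x-y_W\|_1\le9w_i^{-3/4}\big(p(x)+\|x\|_1\big).\]
By \eqref{N3}, the last bound and the bound on $\|y_W\|_{i+1}$ imply that $\|x-y_W\|_i\to0$ and
\[\|y_{2W}-y_W\|_i\le CW^{-b_i/4}\big(p(x)+\|x\|_1\big).\]
Summing over $W$, we obtain $\|x\|_i\le K(p(x)+\|x\|_1)$ with $K$ independent of $x$.

It remains to remove $\|x\|_1$. Since $W^{-1}\eps_0x\eta_0$ is a coordinate of $S\rho(x)\zeta$, \eqref{eta} gives $\|x\|\le2W^3p(x)+W^{-b_0}\|x\|_1$ for every $W$. Fix $W$ with $W^{b_0}\ge2K$. Then
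\[\|x\|_1^2\le\|x\|\,\|x\|_i\le\big(2KW^3p(x)+\tfrac12\|x\|_1\big)\big(p(x)+\|x\|_1\big).\]
This forces $\|x\|_1\le K'p(x)$, and (b) follows.
\end{proof}

The last lemma replaces the scale by $s$.

\begin{lemma}\label{nuclear}
Let $E\ne0$ be nuclear, and let $\rho$, $\zeta$ satisfy {\upshape(a)} and {\upshape(b)} of Lemma \ref{main}. There is an isomorphism $\varphi$ of $E$ onto a closed ${}^*$-subalgebra of $\Ls$ such that $\varphi(x)$ is bounded whenever $\rho(x)$ is.
\end{lemma}
\begin{proof}
Choose a continuous seminorm $p$ and $n_0$ with $|\rho(x)v|_0\le p(x)|v|_{n_0}$. Let $\tau_r=2^{2^r}$. For $r\ge1$ let $Z_r\subset E$ be the sum of the spaces given by \eqref{width} for $k=\tau_r$ and $M=1,\dots,r$. Then $\dim Z_r\le\tau_r^2$, and for every $N$ there is a continuous seminorm $q$ with $\dist_p(x,Z_r)\le\tau_r^{-N}q(x)$ for all $r$. Define
\[V_0=0,\qquad V_r=V_{r-1}+\C\,\Pi_{\tau_r}\zeta+\operatorname{span}\Pi_{\tau_r}\rho(Z_r)V_{r-1}.\]
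By induction, $\dim V_r\le\tau_r^6$ and $V_r\subset\Pi_{\tau_r}\mathbf H$.

From now on, distances and orthogonality refer to $(\cdot,\cdot)$. Let $X$ consist of the sums $v=\sum_{r\ge1}v_r$ with $v_r\in V_r\ominus V_{r-1}$ and $\sum_r\tau_r^{2N}(v_r,v_r)<\infty$ for all $N$. This is the domain of a scale to which \eqref{count} applies. Since $\tau_{r+1}=\tau_r^2$, it can also be described as the space of all $v\in\mathbf H$ for which the norms
\[\nu_N(v)=\sup_{r\ge0}\tau_r^N\dist(v,V_r)\]
are finite, and these norms give its topology. As $|v_r|_N\le\tau_r^N|v_r|_0$, the space $X$ is continuously included in $\mathbf D$. Moreover $\zeta\in X$, because $\Pi_{\tau_r}\zeta\in V_r$.

Let $v\in V_k$ and $r>k$. For $z\in Z_r$ we have $\Pi_{\tau_r}\rho(z)v\in V_r$ and
\[|\rho(x)v-\Pi_{\tau_r}\rho(z)v|_0\le\tau_r^{-N}|\rho(x)v|_N+p(x-z)|v|_{n_0}.\]
For $r\le k$ we use $\tau_r^N|\rho(x)v|_0\le\tau_k^{N+n_0}p(x)|v|_0$. So for every $N$ there are $N'$ and a continuous seminorm $q'$, independent of $k$, with
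\[\nu_N(\rho(x)v)\le q'(x)\,\tau_k^{N'}|v|_0\qquad(v\in V_k).\]
Summing over the components of a vector in $X$, we see that $E$ acts continuously on $X$.

The diagonal action on $s(X)$ and the unitary map \eqref{count} now give a continuous ${}^*$-homomorphism $\varphi\colon E\to\Ls$, which preserves boundedness. Let $\xi\in s$ correspond to $(\zeta,0,0,\dots)$. By (b) and the continuity of $X\subset\mathbf D$, the map $x\mapsto\varphi(x)\xi$ is a topological embedding. Hence so is $\varphi$. Its image is complete, and therefore closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
(i)$\Rightarrow$(ii) follows from Theorem \ref{known}(iii) and Lemma \ref{nec}. For (ii)$\Rightarrow$(i), extend the representation to $E_1$, apply Lemmas \ref{main} and \ref{nuclear}, and restrict to $E$. The last assertion is Lemma \ref{vector} applied to $E^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
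We use the fact that a finite supremum of any family of continuous seminorms on a Fr\'echet space is continuous.

(i)$\Rightarrow$(ii): The algebra is nuclear by Theorem \ref{known}(iii). The operator norm is continuous and majorizes $r_m$, so it is dominating by Lemma \ref{nec}.

(ii)$\Rightarrow$(i), (iii): An isometric representation of the $C^*$-completion of $E$ is a dominating representation with $A=1$. The preceding proof then produces bounded operators, and Lemma \ref{vector} gives (iii).

(iii)$\Rightarrow$(ii): The supremum in $(\beta)$ is a continuous $C^*$-seminorm on $E^+$. It majorizes $\|x\|/\|\mathbf 1\|$, so it is a dominating norm on $E^+$, and hence on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compl}]
(i)$\Rightarrow$(ii) follows from Theorem \ref{known}(iii), and (ii)$\Rightarrow$(iii) from Theorems \ref{closed} and \ref{bounded}.

(iii)$\Rightarrow$(i): Since $E$ is complemented in $E^+$, and $E^+$ is nuclear with $(\Omega)$, we may assume that $E$ is unital and nonzero. We first show that $s(E)\cong s$, by Pe\l czy\'nski's decomposition method. By Theorem \ref{known}(i), $s\cong s(s)\cong s(E)\oplus Y$ for some $Y$. Splitting a line off $E$ gives $s(E)\cong s\oplus Z$ for some $Z$. Since $s$ and $s(E)$ are isomorphic to their squares,
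\[s\cong s(E)\oplus s(E)\oplus Y\cong s(E)\oplus s\cong s\oplus s\oplus Z\cong s(E).\]

Let $\|\cdot\|$ be a dominating Hilbert norm on $E$ with $(\alpha)$. By the Cauchy--Schwarz inequality, $(\sum_j\|y_j\|^2)^{1/2}$ is a dominating Hilbert norm on $s(E)$. By Theorem \ref{known}(ii) we may identify $s(E)$ with $s$ so that this norm becomes $|\cdot|_0$. Then $\varphi(x)(y_j)=(xy_j)$ defines a continuous ${}^*$-homomorphism $E\to\Ls$, with values in $\cL(\ell_2)$ if $(\beta)$ holds. For $T\in\Ls$ let $Q(T)\in E$ be the first coordinate of $T(\mathbf 1,0,0,\dots)$. The map $Q$ is a continuous left inverse of $\varphi$. So $\varphi$ is an embedding and $\varphi Q$ is a continuous projection onto its image.
\end{proof}

\begin{corollary}\label{mconvex}
For a locally $m$-convex Fr\'echet ${}^*$-algebra $E$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $E$ is isomorphic to a closed ${}^*$-subalgebra of $\Ls$.
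\item $E$ is nuclear and $E^+$ is a {\upshape DN}-algebra.
\item $E$ is nuclear and has a dominating $C^*$-norm.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorems \ref{closed} and \ref{bounded}, it suffices to recall the standard proof that $(\alpha)$ implies $(\beta)$ here. Let $p$ be a continuous submultiplicative seminorm on $E^+$ with $\|\cdot\|\le Cp$. For $h=x^*x$ and $\|y\|=1$, repeated use of $(\alpha)$ and the Cauchy--Schwarz inequality gives
\[\|xy\|^2\le\|hy\|\le\|h^{2^k}y\|^{2^{-k}}\le p(h)(Cp(y))^{2^{-k}}\longrightarrow p(h).\qedhere\]
\end{proof}

\section{Examples}

Part (i) of the next theorem was proved in \cite[Th.~4.1(iv)]{C} under the assumption that $\cE(K)$ has a basis. Part (ii) shows that closed and complemented subalgebras form different classes.

\begin{theorem}
\begin{enumerate}[\upshape(i)]
\item Let $K\subset\R^n$ be a compact set with the extension property. The algebra $\cE(K)$ of Whitney jets is isomorphic to a complemented ${}^*$-subalgebra of $\Ls$ contained in $\cL(\ell_2)$.
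\item Let $\omega_k(j)=|j|^{1-1/k}$. The convolution algebra
\[G=\Big\{x\in\C^{\mathbb Z}:\sum_j|x_j|e^{\omega_k(j)}<\infty\text{ for all }k\ge2\Big\},\qquad(x^*)_j=\overline{x_{-j}},\]
is isomorphic to a closed ${}^*$-subalgebra of $\Ls$, but not to a complemented one.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The space $\cE(K)$ is a quotient of the space of smooth functions supported in a large ball, which is isomorphic to $s$. So it is nuclear and has $(\Omega)$. By \cite[Th.~3.10]{Fr}, the extension property implies that the $C^*$-norm $\sup_K|f|$ is dominating. Apply Theorems \ref{bounded} and \ref{compl}.

(ii) Since $\sum_je^{\omega_k(j)-\omega_{k+1}(j)}<\infty$, the space $G$ is nuclear and the weighted supremum norms give its topology. Since $2\omega_k\le\omega_{k+1}+C_k$, the norm $\sup_j|x_j|$ is dominating. Hence so is the larger $C^*$-norm $\sup_{|z|=1}|\sum_jx_jz^j|$, and Theorem \ref{bounded} applies. Testing $(\Omega)$ on the coordinate functionals would give $\theta\omega_{q+1}\le\omega_q+C$ for some $q$ and $\theta>0$, which is false. Apply Theorem \ref{compl}.
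\end{proof}

We finish by showing that $(\Omega)$ cannot be omitted from the implication (iii)$\Rightarrow$(ii) of Theorem \ref{compl}, and that $m$-convexity cannot be omitted from Corollary \ref{mconvex}.

\begin{theorem}\label{counter}
There is a unital commutative nuclear {\upshape DN}-algebra with a Schauder basis which is not isomorphic to any closed ${}^*$-subalgebra of $\Ls$.
\end{theorem}

We use Tseitin's system of equations, which has no solution but looks consistent to positive functionals on polynomials of low degree. The latter fact, and the functional $\chi$ below, are due to Grigoriev \cite{G}. To extend a functional to higher degrees we let the moments grow quickly, a device known from the moment problem \cite{F}.

Let $n\ge101$ be odd and $d=3\lfloor n^2/60\rfloor$. Let $\cP$ be the polynomial algebra in self-adjoint variables $x_e$ indexed by the edges of the complete graph on $n$ vertices, and let $\cP_a$ be the space of polynomials of degree at most $a$. By the \emph{relations} we mean the polynomials
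\[x_e^2-1\quad(e\text{ an edge}),\qquad1+\prod_{e\ni v}x_e\quad(v\text{ a vertex}).\]

\begin{lemma}\label{noapprox}
For every $\Gamma\ge1$ there is $\delta=\delta(n,\Gamma)>0$ with the following property. Let $\varphi\colon\cP\to\Ls$ be a ${}^*$-homomorphism, not necessarily unital, and let $0\le\mu<n$ be an integer. Suppose that
\[|\varphi(f)u|_0\le\Gamma|u|_\mu,\qquad|\varphi(f)u|_{\mu+1}\le\Gamma|u|_n,\qquad|\varphi(g)u|_0\le\delta|u|_\mu\]
for all $u\in s$, all monomials $f\in\cP_n$ and all relations $g$. Then $|\varphi(1)u|_0\le\Gamma^{-1}|u|_1$ for all $u\in s$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples $\varphi_k$ with $\delta\to0$ and a common $\mu$. The inclusion $s_{\mu+1}\subset s_\mu$ is compact. So, after passing to a subsequence, $\varphi_k(f)u$ converges in $s_\mu$ for every finitely supported $u$ and every monomial $f\in\cP_n$. By the first inequality, the operators $\varphi_k(f)\colon s_\mu\to\ell_2$ converge strongly to some $X_f$, and $X_{fx_e}u=X_fX_{x_e}u$ for such $u$ and $\deg f<n$.

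Each $\varphi_k(1)$ extends to an orthogonal projection, and
\[|X_{x_e}u|_0^2=\lim_k\langle\varphi_k(x_e^2)u,u\rangle=\lim_k\langle\varphi_k(1)u,u\rangle\le|u|_0^2.\]
By induction on the degree, all $X_f$ extend to contractions of $\ell_2$, and $X_{fx_e}=X_fX_{x_e}$. Hence the $X_{x_e}$ commute, $X_{x_e}^2=X_1=X_1^2$, and $\prod_{e\ni v}X_{x_e}=-X_1$ for every $v$. Multiply the last equations over the $n$ vertices. Each edge occurs twice and $n$ is odd, so $X_1=-X_1$. Thus $\varphi_k(1)\to0$ strongly on $\ell_2$, and hence uniformly on the compact unit ball of $s_1$. This is a contradiction.
\end{proof}

\begin{lemma}\label{pseudo}
There is $K=K(n)$ such that for every $\eps\in(0,1]$ the algebra $\cP$ has a Hilbert norm satisfying $(\alpha)$, $\|1\|=1$, $\|f^*\|=\|f\|$, and
\begin{enumerate}[\upshape(i)]
\item $\|fh\|\le K\|f\|\,\|h\|$ for $f,h\in\cP_{d/3}$;
\item $\|f\|\le2^n$ for monomials $f\in\cP_n$, and $\|g\|\le2^n\eps$ for relations $g$.
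\end{enumerate}
\end{lemma}
\begin{proof}
For a set $U$ of vertices, the \emph{cut} $\partial U$ is the set of edges joining $U$ to its complement. For a set $S$ of edges put $\chi(S)=(-1)^{|U|}$ if $S=\partial U$ with $|U|<n/2$, and $\chi(S)=0$ if $S$ is not a cut. Call two sets of at most $d$ edges equivalent if their symmetric difference is a cut. If this cut is $\partial U$ with $|U|<n/2$, then $|U|n/2\le2d<n^2/8$, so $|U|<n/4$. Since $\partial U\triangle\partial U'=\partial(U\triangle U')$, it follows that within each class $\chi(S\triangle S')=\sigma_S\sigma_{S'}$. Here $\sigma_S=\chi(S\triangle S_0)=\pm1$ for a fixed member $S_0$ of the class.

Let $\cB$ be the commutative ${}^*$-algebra generated by self-adjoint elements $y_e,z_e$ subject to $z_e^2=1$. Write $z^S=\prod_{e\in S}z_e$, and let $\cB_a$ be spanned by the $z^Sy^b$ with $|S|,|b|\le a$. Put $L(z^Sy^b)=\chi(S)\int y^b\,dy$, where the integral is over the unit cube. For $u=\sum_Sz^Su_S(y)\in\cB_d$,
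\begin{equation}\label{sos}
[u]^2:=L(u^*u)=\sum_{\text{classes }\mathcal C}\int\Big|\sum_{S\in\mathcal C}\sigma_Su_S(y)\Big|^2dy.
\end{equation}
If $u,u'\in\cB_{d/3}$ and $[u]=0$, then $[uu']^2\le[u]\,[uu'^*u']=0$. By finite dimensionality there is $K$ with $[uu']\le K[u][u']$ on $\cB_{d/3}$.

Define a ${}^*$-homomorphism $\Phi\colon\cP\to\cB$ by $\Phi x_e=z_e(1+\eps y_e)$. It maps $\cP_a$ into $\cB_a$. The polynomials $\prod_e(1+\eps y_e)^{b_e}$ are linearly independent, so \eqref{sos} shows that $\|f\|=[\Phi f]$ is a norm on $\cP_d$. It satisfies (i). It also satisfies (ii), by \eqref{sos} and $\chi(\partial\{v\})=-1$.

It remains to extend the real functional $L\Phi|_{\cP_{2d}}$ to a functional $\tilde L$ on $\cP$ with $\tilde L(f^*f)>0$ for $f\ne0$. Suppose that this has been done on $\cP_{2a}$. Put $\tilde L(x^b)=0$ for $|b|=2a+1$ and $\tilde L(x^b)=M\int y^b\,dy$ for $|b|=2a+2$. In the Gram matrix of the monomials of $\cP_{a+1}$, the old diagonal block is positive definite, the off-diagonal blocks do not depend on $M$, and the new diagonal block is $M$ times a positive definite matrix. So the matrix is positive definite for large $M$. The norm $\tilde L(f^*f)^{1/2}$ has all the required properties.
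\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Fix $n$ and a norm from Lemma \ref{pseudo}, with $\eps$ to be chosen below. Let $\kappa(a)\ge1$ be the least constant with $\|fh\|\le\kappa(a)\|f\|\,\|h\|$ on $\cP_a$. Define the weights
\[\lambda_0(a)=1,\qquad\lambda_{k+1}(a)=2^{n+a+1}\,\kappa(a)\,\dim\cP_a\cdot\lambda_k(2a)^2,\]
which increase in $a$ and $k$. Decompose $f=\sum_af_a$ with $f_a\in\cP_a\ominus\cP_{a-1}$, and put $\|f\|_k^2=\sum_a\lambda_k(a)^2\|f_a\|^2$. For $a\ge b$,
\[\|f_ah_b\|_k\le\lambda_k(2a)\kappa(a)\|f_a\|\,\|h_b\|\le2^{-a-b-2}\|f\|_{k+1}\|h\|_{k+1},\]
and symmetrically for $a<b$. So $\|fh\|_k\le\|f\|_{k+1}\|h\|_{k+1}$. Also $\|f^*\|_k=\|f\|_k$.

The number $\lambda_k(n)$ involves $\kappa(a)$ only for $a\le2^kn$. By Lemma \ref{pseudo}(i), there is $\Theta_n\ge1$, \emph{independent of} $\eps$, such that $\lambda_k(n)\le\Theta_n$ whenever $2^kn\le d/3$. Put $\Gamma_n=n2^n\Theta_n$, and now fix $\eps$ with $\Gamma_n\eps\le\delta(n,\Gamma_n)$.

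Let $\cP^{(n)}$ be the resulting algebra and $p_n$ its unit. Let $E$ be the unitization of the completion of $\bigoplus_n\cP^{(n)}$ in the norms $\|(f^{(n)})\|_k=(\sum_n\|f^{(n)}\|_k^2)^{1/2}$. This is a unital commutative Fr\'echet ${}^*$-algebra and a K\"othe sequence space. It is nuclear, since $\dim\cP_a\cdot\lambda_k(a)/\lambda_{k+1}(a)\le2^{-n-a-1}$. The Hilbert norm
\[(f^{(n)})+c\mathbf 1\longmapsto\Big(|c|^2+\sum_n2^{-n}\|f^{(n)}+cp_n\|^2\Big)^{1/2}\]
satisfies $(\alpha)$ and is equivalent to $(|c|^2+\sum_n2^{-n}\|f^{(n)}\|^2)^{1/2}$. It is dominating by the Cauchy--Schwarz inequality, because $\lambda_{k+1}\ge2^n\lambda_k^2$. Thus $E$ is a nuclear DN-algebra with a basis.

Suppose that $\varphi$ is an isomorphism of $E$ onto a closed ${}^*$-subalgebra of $\Ls$. By Lemma \ref{nec} there are $\mu\ge1$, $\mu'$, $k$ and $C$ such that
\[r_\mu(\varphi x)\le C\|x\|_k,\qquad|\varphi(x)u|_{\mu+1}\le C\|x\|_k|u|_{\mu'},\qquad\|x\|_0^2\le C\,r_\mu(\varphi x)\|x\|_k\]
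for $x\in\bigoplus_n\cP^{(n)}$ and $u\in s$. Take an odd $n>\max\{C,\mu,\mu'\}$ so large that $2^kn\le d/3$. Then $\|f\|_k\le\Theta_n\|f\|$ for all $f\in\cP^{(n)}$ of degree at most $n$. By Lemma \ref{pseudo}(ii), the restriction of $\varphi$ to $\cP^{(n)}$ satisfies the hypotheses of Lemma \ref{noapprox} with $\Gamma=\Gamma_n$. Hence $r_\mu(\varphi p_n)\le\Gamma_n^{-1}$, and
\[1=\|p_n\|_0^2\le C\,\Gamma_n^{-1}\Theta_n<1,\]
a contradiction.
\end{proof}

\end{document}
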